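# Optimal recovery of separatrices and basins of stability from noisy time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy with which a separatrix can be recovered from noisy trajectories is determined. A $C^r$ system in $d$ dimensions, whose separatrix is the stable manifold of a saddle, is released from $N$ known random states and recorded with sensor noise $\sigma$. The smallest attainable volume of misclassified states is of order $(\sigma/N)^{1/(1+\gamma)}$, where $\gamma=\max\{(d-2)/r,\,(d-1)/(r+1)\}$. This holds for $\sigma$ down to an explicit negative power of $N$, with a logarithmic gap only when $r=d-2$. For $r>d-2$ the error decays faster than $N^{-1/2}$. We prove that this is impossible for methods that use only a fixed initial stretch of each record, or that do not use the release states.

---

Many dynamical systems are known only through measured trajectories, and what one wants from them is often a boundary: the separatrix between states that recover and states that do not. Balance gives an example. A subject is released from a set lean angle and angular velocity, the motion is recorded, and the trial ends in recovery or in a fall. Trials are costly, so it matters how many are needed to place the boundary within a given tolerance.

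Tanaka and Ross [1] showed on a simulated inverted pendulum that such a boundary can be seen in trajectories alone. It appears as a ridge of the finite-time Lyapunov exponent (FTLE) field [2], estimated from neighboring pairs. They gave no error bound. Later methods adapt the FTLE to sparse, noisy data [3], train classifiers on initial states labeled by their outcomes [4, 5], or use Koopman eigenfunctions [6, 7]. We know of no optimal rate for any of them.

Optimal rates are known for two neighboring problems. One is estimating a vector field from noisy trajectories [8–10]. The other is estimating a general $C^r$ boundary from $N$ labeled random points, where the rate is $N^{-r/(r+d-1)}$ [11]. The latter is the best earlier guarantee we know that applies to separatrices.

The goal of this paper is to find the optimal accuracy for a separatrix. It improves on that guarantee in both $N$ and $\sigma$, for two reasons. First, a separatrix is made of orbits, so there are far fewer separatrices than $C^r$ hypersurfaces. Second, a trial released at distance $t$ from the separatrix lingers near the saddle for a time of order $\log(1/t)$, and its record reveals $t$ with *relative* error $\sigma$. The lingering itself is well known [7, 12]. So is the fact that sensitivity can speed up the estimation of finitely many parameters [13].

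We first describe the data and state the results. Second, we compare orbits that start near a separatrix. Third, we count separatrices. Fourth, we construct an estimator. Finally, we show that no estimator does better.

*Trials, noise, and attainable accuracy.*—Fix integers $d,r\ge2$, and take the sampling interval as the unit of time. Write $x=(z,u)\in\mathbb R^{d-1}\times\mathbb R$. Let $A=\mathrm{diag}(S,\lambda)$, where $\lambda>0$ and $z\cdot Sz\le-\mu|z|^2$ with $\mu>0$. Put $\Lambda=e^\lambda$. The unknown system is

$$\dot x=f(x)=Ax+w(x).\tag{1}$$

The class $\mathcal F$ consists of all such $f$ for which the derivatives of $w$ up to order $r$ are uniformly continuous and

$$|w|,\ |Dw|\le\varepsilon,\qquad |D^jw|\le M\quad(2\le j\le r).$$

Here $M>0$ is arbitrary, and $\varepsilon>0$ is fixed and small enough in terms of $A$. Let $F$ be the time-one map of (1).

As shown below, $f$ has a saddle whose stable manifold is a graph $u=g(z)$. Orbits above it escape to $u=+\infty$, and orbits below it escape to $u=-\infty$. Let $D$ be the closed unit ball in $\mathbb R^{d-1}$ and let $K=D\times[-1,1]$. We want to recover the basin $B_f=\{x\in K:u<g(z)\}$.

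The release states $X_1,\dots,X_N$ are independent, uniform on $K$, and known. Trial $i$ evolves and is recorded according to

$$x_{i0}=X_i,\qquad x_{i,k+1}=F(x_{ik})+\zeta_{ik},\qquad y_{ik}=h(x_{ik})+\sigma\xi_{ik},\qquad k\ge0.\tag{2}$$

The $\xi_{ik}$ are independent standard Gaussian vectors, jointly independent of the release states and the $\zeta_{ik}$. The disturbances $\zeta_{ik}$ are arbitrary subject to $|\zeta_{ik}|\le\nu$. They account for bounded forcing and for errors in setting the release state. The *outcome* of a trial is whether $u\to+\infty$.

The sensor $h$ is a known Lipschitz map. It is $C^r$ and bi-Lipschitz on $K'=\{|z|\le2,\ |u|\le2\Lambda\}$. It saturates: for some $R$, it does not depend on $u$ in either of the regions $u\ge R$ and $u\le-R$. An example is to read $x$ with $u$ clipped to $[-2\Lambda,2\Lambda]$.

This form covers any compact piece of the stable manifold of a saddle $p$ with one unstable direction, for a smooth complete field $f_0$ with flow $\phi_s$. In suitable linear coordinates, use the chart $x\mapsto\phi_{-T}(p+\ell x)$. In this chart $f_0$ equals $Ax+O(\ell)$ in $C^r$ on bounded sets, whatever $T$ is. For large $T$ the image of $K$ contains the given piece. After a cutoff, fields that are $C^1$-close to $f_0$ and bounded in $C^r$ belong to $\mathcal F$, and the chart is absorbed into $h$.

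The best attainable error is

$$\mathcal R=\inf_{\hat B}\ \sup_{f,\zeta}\ \mathbb E\,\mathrm{vol}(\hat B\,\triangle\,B_f),$$

where $\hat B$ may use the release states, the complete records and the outcomes. Set

$$\gamma=\max\Big\{\frac{d-2}{r},\ \frac{d-1}{r+1}\Big\},$$

and fix $0<\kappa<(r-1)/(d+2)$. Positive constants $c,C,N_0$ may depend on $\mathcal F$, $h$ and $\kappa$, but never on $N$, $\sigma$ or $\nu$.

**Theorem 1.** *Suppose that*

$$N\ge N_0,\qquad N^{-\kappa}\le\sigma\le1,\qquad 0\le\nu\le c\sigma^3.\tag{3}$$

*If $r\ne d-2$, then*

$$c\big[(\sigma/N)^{1/(1+\gamma)}+\nu\big]\le\mathcal R\le C\big[(\sigma/N)^{1/(1+\gamma)}+\nu\big].$$

*If $r=d-2$, the same holds with the first term of the upper bound multiplied by $\log N$. The upper bound is attained using only the release states and the first $C\log N$ readings of each trial.*

In the plane, which is the setting of [1], the error can also be controlled at every point away from the saddle.

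**Theorem 2.** *Let $d=2$, assume (3), and fix $0<z_0\le1/4$. Let $z_*$ be the $z$-coordinate of the saddle. There is an estimator $\tilde g$ such that, uniformly in $f$ and $\zeta$,*

$$\mathbb E\sup_{z\in D,\ |z-z_*|\ge z_0}|\tilde g(z)-g(z)|\le C\big[(\sigma\log N/N)^{(r+1)/(r+2)}+\nu\big].$$

*Here the constants also depend on $z_0$. No estimator improves on this by more than the logarithmic factor and a constant.*

The third result shows what is lost when part of the data is ignored.

**Theorem 3.** *Let $\nu=0$ and $0<\sigma\le1$.*

*(a) With only the release states and outcomes, the best error is of order $N^{-1/(1+\gamma)}$, provided $r\neq d-2$.*

*(b) With only the release states and the readings up to step $T$, the best error is at least $c\,(\sigma^2e^{-\lambda T}/N)^{1/(2+\gamma)}$.*

*(c) With the complete records and outcomes but without the release states, the best error is at least $c\,(\sigma^2/N)^{1/(2+\gamma)}$.*

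When run on the data (2), classifiers of labeled initial states fall under (a). Methods that learn a vector field, a Koopman operator or an FTLE field from a fixed initial stretch of each trial fall under (b). The method of [1] uses only the records, so it falls under (c).

For $d=r=2$ and $\nu=0$, the optimal error is of order $(\sigma/N)^{3/4}$. The general boundary rate is $N^{-2/3}$, and methods of type (c), or of type (b) with fixed $T$, achieve at best $(\sigma^2/N)^{3/7}$.

*Sensitivity analysis near the separatrix.*—We begin with a uniform version of the stable manifold theorem, by the classical Lyapunov–Perron argument. Constants in $O(\varepsilon)$ depend only on $A$.

**Lemma 1.** *For each $z\in\mathbb R^{d-1}$, exactly one bounded forward orbit $x(s;z)$ starts at a point of the form $(z,g(z))$. One has $|g|+|\nabla g|=O(\varepsilon)$ and*

$$|D_z^jx(s;z)|\le Ce^{-\mu s/2}\qquad(1\le j\le r,\ s\ge0).\tag{4}$$

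*Proof.* Bounded forward orbits are the bounded solutions of $x=(e^{sS}z,0)+\mathcal I[w\circ x]$, where

$$\mathcal I[v](s)=\Big(\int_0^se^{(s-s')S}v^z(s')\,ds',\ -\int_s^\infty e^{\lambda(s-s')}v^u(s')\,ds'\Big).$$

The operator $\mathcal I$ has norm at most $2/\mu+1/\lambda$, both in the supremum norm and in the weighted norm $\sup_s e^{\mu s/2}|v(s)|$. For small $\varepsilon$ the equation is therefore a $C^r$ contraction on bounded continuous paths, and its solution is $C^r$ in $z$.

The $j$th derivative solves $v-\mathcal I[Dw(x)v]=v_j$. Here $v_1=(e^{sS},0)$. For $j\ge2$, $v_j$ is $\mathcal I$ applied to a sum of products of lower derivatives with bounded coefficients. The Neumann series converges in the weighted norm, so induction on $j$ gives (4). Evaluating the $u$-component at $s=0$ gives the bounds on $g$ and $\nabla g$. ∎

The graph of $g$ is invariant in both time directions. By (4), the flow on it contracts to a single equilibrium $p$, and every other orbit on it is unbounded in backward time.

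Call $t=u-g(z)$ the *offset* of a point. In the coordinates $(z,t)$, the map $F$ has bounded second derivatives and is $O(\varepsilon)$-close in $C^1$ to $(e^Sz,\Lambda t)$. It preserves $t=0$, so it has the form

$$(z,t)\mapsto\big(Z(z,t),\ a(z,t)\,t\big),$$

where $a(z,t)$ is the average over $[0,t]$ of the $t$-derivative of the second component. In particular $a$ is $C$-Lipschitz. With $q=e^{-\mu/2}<1$,

$$\Lambda^{1/2}\le a\le2\Lambda,\qquad|\partial_zZ|\le q,\qquad|\partial_tZ|\le1,\qquad|Z|\le q\ \text{ for }z\in D.\tag{5}$$

Two systems can be very close and still send the same point to opposite outcomes. The next lemma shows that their orbits stay close if they start with nearly equal *offsets*, each measured from its own separatrix.

**Lemma 2.** *Let $f,\hat f\in\mathcal F$ satisfy $\sup_K|F-\hat F|\le\eta$, where $\nu\le\eta\le1$. Put $\eta_1=\eta^{1-1/r}$. Then $\sup_D|g-\hat g|\le C\eta$.*

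*Let $x_j$ be a disturbed orbit of $F$ and $\hat x_j$ an exact orbit of $\hat F$, starting with the same $z\in D$. Let $t_j,\hat t_j$ be their offsets from $g,\hat g$, with $t_0,\hat t_0>0$. Put $E_j=|\log(t_j/\hat t_j)|$. There are constants $c_*,\rho\in(0,1/8]$ with the following properties.*

*(a) Suppose $k\ge1$, $\hat t_j\le1/4$ for $j<k$, and $\Theta:=E_0+k\eta_1+\nu/t_0\le c_*$. Then $E_j\le\log2$ for $j\le k$, and $|x_k-\hat x_k|\le C\Theta$.*

*(b) Suppose $f=\hat f$, $\eta=\nu=0$, $E_0\le c_*$ and $\hat t_0<\rho$. If $k$ is the first step with $\hat t_k\ge\rho$, then $|x_k-\hat x_k|\ge cE_0$.*

*Proof.* Take $x=(z,g(z))$ with $z\in D$. The map $\hat F$ multiplies the offset of $x$ from $\hat g$ by at least $\Lambda^{1/2}$. But $\hat F(x)$ is within $\eta$ of $F(x)$, which lies on the graph of $g$ over $D$. Hence

$$\Lambda^{1/2}\sup_D|g-\hat g|\le\sup_D|g-\hat g|+2\eta,$$

which proves the first claim.

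On a fixed convex body one has the interpolation inequality $\|Dv\|_\infty\le C\|v\|_\infty^{1-1/r}\|v\|_{C^r}^{1/r}$. Apply it to $F-\hat F$ on $K$ and to $g-\hat g$ on $D$. This gives

$$|Z-\hat Z|\le C\eta,\qquad|a-\hat a|\le C\eta_1\qquad\text{on }D\times[0,1/2].$$

For (a), a disturbance changes $z_{j+1}$ and $t_{j+1}$ by at most $2\nu$. For small $c_*$, (5) then gives $z_j\in D$ and $t_{j+1}\ge\Lambda^{1/4}t_j$. Thus $\sum_j\nu/t_j\le C\nu/t_0$. Also $\sum_{j<k}\hat t_j\le C\hat t_{k-1}\le C$.

Put $G_j=|z_j-\hat z_j|$, so that $G_0=0$. As long as $j<k$ and $E_j\le\log2$, we have $t_j\le1/2$ and $|t_j-\hat t_j|\le2\hat t_jE_j$. Therefore

$$G_{j+1}\le qG_j+C(\eta+\hat t_jE_j),$$

$$|E_{j+1}-E_j|\le C(\eta_1+G_j+\hat t_jE_j+\nu/t_j).$$

The first inequality gives $\sum_{i\le j}G_i\le Cj\eta+C\sum_{i<j}\hat t_iE_i$. Summing the second then gives

$$|E_j-E_0|\le C\Big(j\eta_1+\frac\nu{t_0}+\sum_{i<j}\hat t_iE_i\Big).\tag{6}$$

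Since $\sum_{i<k}\hat t_i\le C$, the discrete Gronwall inequality yields $E_j\le C\Theta$. For small $c_*$ this is below $\log2$, so the argument continues up to $j=k$. It follows that $G_k\le C\Theta$. Finally,

$$u_k-\hat u_k=g(z_k)-\hat g(\hat z_k)+t_k-\hat t_k$$

is at most $C\Theta$ in absolute value.

For (b), we have just shown $E_i\le CE_0$, and now $\sum_{i<k}\hat t_i\le C\rho$. So (6) gives $|E_k-E_0|\le C\rho E_0$. Choose $\rho$ with $C\rho\le1/2$. Then $|t_k-\hat t_k|\ge c\rho E_0$. The offset is a Lipschitz function of the state, so (b) follows. ∎

*Counting separatrices.*—The $\delta$-entropy of a family of functions is the logarithm of the smallest number of uniform $\delta$-balls that cover it. We use the following bound of Kolmogorov and Tikhomirov [14]. Functions on $[0,1]$ whose derivatives of orders $0,\dots,n$ are bounded by $b$ have $\delta$-entropy at most $C_n(b/\delta)^{1/n}$.

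For general $C^r$ graphs over $D$ the entropy is of order $\delta^{-(d-1)/r}$. A separatrix has one extra derivative along the flow, and this lowers the exponent. The multiscale argument below is of the kind used for functions of mixed smoothness [15]. Entropies of other classes of ODE solutions are studied in [16].

**Lemma 3.** *For $\delta\le1/2$, the separatrices of the fields in $\mathcal F$, restricted to $D$, have $\delta$-entropy at most $C\delta^{-\gamma}$ if $r\ne d-2$. If $r=d-2$, the bound is $C\delta^{-1}\log^2(1/\delta)$.*

*Proof.* Put $m=d-2$. We first prove the same bound for the class $\mathcal M$ of functions $v(s,\theta)$ on $[0,1]\times[0,1]^m$ with

$$\|v\|_{C^r}\le1,\qquad\|\partial_sv\|_{C^r}\le1.$$

For $m=0$ this is the bound just quoted, so let $m\ge1$.

Let $P_j$ be tensor polynomial interpolation in $\theta$, of degree $r-1$ in each variable, on the dyadic cubes of side $2^{-j}$. It commutes with $\partial_s$. By Taylor's theorem, both $v-P_jv$ and its $s$-derivative are at most $C2^{-jr}$. Choose $J\le J'$ with $2^J\asymp\delta^{-1/(r+1)}$ and $2^{J'}\asymp\delta^{-1/r}$. Then

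$$v=P_Jv+\sum_{J\le j<J'}(P_{j+1}-P_j)v+O(\delta).$$

The first term is determined by $C2^{Jm}$ nodal values, each a function of $s$ with $r+1$ bounded derivatives. Its $\delta$-entropy is at most

$$C2^{Jm}\delta^{-1/(r+1)}\le C\delta^{-(m+1)/(r+1)}.$$

The $j$th term of the sum is determined by $C2^{jm}$ functions of $s$, each bounded together with its derivative by $C2^{-jr}$. Its $\delta_j$-entropy is at most $C2^{j(m-r)}/\delta_j$. Take $\delta_j$ proportional to $2^{j(m-r)/2}$, with $\sum_j\delta_j=\delta$. The total cost of these terms is at most

$$C\delta^{-1}\Big(\sum_{J\le j<J'}2^{j(m-r)/2}\Big)^2\le C\times\begin{cases}\delta^{-(m+1)/(r+1)},&m<r,\\ \delta^{-1}\log^2(1/\delta),&m=r,\\ \delta^{-m/r},&m>r.\end{cases}$$

This proves the bound for $\mathcal M$.

Now let $\Phi(s,\theta)=x(s;\theta)$, with $\theta$ on the sphere $|\theta|=2$ and $s\ge0$. Backward orbits on the separatrix are unbounded, so the image of $\Phi$ contains the graph of $g$ over $D$, except for $p$.

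By (4), $\Phi-p$ and its $\theta$-derivatives up to order $r$ are at most $Ce^{-\mu s/2}$. We also have $\partial_s\Phi=f\circ\Phi$ and $f(p)=0$. The chain rule and induction on the order give the same decay for all derivatives of $\Phi$ of orders $1,\dots,r$. They then give it for $\partial_s\Phi$ and its derivatives up to order $r$.

Cover the sphere by finitely many charts. On each chart and each slab $k\le s\le k+1$, the components of $\Phi-p$ lie in $Ce^{-\mu k/2}\mathcal M$. Their $\delta$-entropies form a geometrically decreasing series, and specifying $p$ costs only $C\log(1/\delta)$. So the maps $\Phi$ obey the stated bound.

Finally, if two maps $\Phi$ are uniformly $\delta$-close, their Lipschitz graphs are $C\delta$-close over $D$. ∎

*Locating the separatrix from the recorded trials.*—Assume (3) throughout this section. The first half of the trials gives a rough model of the dynamics. The second half chooses among candidate separatrices.

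**Lemma 4.** *Let $\ell=(\sigma^2\log N/N)^{1/(2r+d)}$. From the first half of the trials one can construct $\hat f\in\mathcal F$ such that, with probability at least $1-N^{-2-\kappa}$,*

$$\sup_K|F-\hat F|\le\eta:=C(\ell^r+\nu).$$

*Proof.* This is local polynomial regression [17]. We have $y_{i1}=h(F(X_i))+O(\nu)+\sigma\xi_{i1}$, and $h\circ F$ is bounded in $C^r(K)$. Cover $K$ by $C\ell^{-d}$ cells, each the intersection of $K$ with a ball of radius $\ell$ centered in $K$. On each cell, fit a polynomial of degree $r-1$ by least squares.

Each cell contains a ball of radius $c\ell$, and (3) implies $N\ell^d\ge N^{2/(d+2)}$. By Bernstein's inequality, except with superpolynomially small probability, all cell counts and all eigenvalues of the Gram matrices of rescaled monomials are of order $N\ell^d$.

On this event the fitted values are linear in the data, with weights of bounded absolute sum. The Gaussian part of each coefficient has variance at most $C\sigma^2/(N\ell^d)$. A union bound shows that, with the stated probability, the uniform error is at most

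$$C\Big(\ell^r+\nu+\sigma\sqrt{\log N/(N\ell^d)}\Big)\le C(\ell^r+\nu).$$

Fix a finite subset of $\mathcal F$ whose time-one maps are $\ell^r$-dense on $K$. Choose from it the $\hat f$ for which $h\circ\hat F$ is uniformly closest to the fit. Since $h$ is bi-Lipschitz on $K'\supset F(K)\cup\hat F(K)$, the claim follows. ∎

Let $I\subset D$, let $\mathcal G$ be a fixed finite list of candidate functions on $I$, and let $\delta$ satisfy

$$\max\{\nu,N^{-1-\kappa}\}\le\delta\le c\sigma.\tag{7}$$

Put $\tau=c_*\sigma$, and let $L$ be a large constant. The estimator compares candidates in pairs, following Birgé's selection by tests [18]. The comparison itself is where the dynamics enter.

1. Discard every candidate whose uniform distance from $\hat g$ on $I$ exceeds $\rho\tau/8$.

2. For two remaining candidates $\varphi,\varphi'$, put $\Gamma=|\varphi-\varphi'|$. A second-half trial released at $(z,u)$ is a *voter* if $z\in I$, $\Gamma(z)\ge L\delta$, and
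$$\Gamma(z)/\tau\le u-\max\{\varphi(z),\varphi'(z)\}\le2\Gamma(z)/\tau.$$

3. For each voter, run $\hat F$ from the two points
$$\big(z,\ \hat g(z)+u-\varphi(z)\big),\qquad\big(z,\ \hat g(z)+u-\varphi'(z)\big).$$
Stop at the first step $k$ at which the orbit that began with the larger offset has offset at least $\rho$. Let $P,P'$ be the values of $h$ at the two endpoints. The trial votes for $\varphi$ if its reading $y_k$ is nearer to $P$, and for $\varphi'$ otherwise.

4. A candidate *beats* another if it wins a strict majority of their voters. Its *radius* is its largest $L^1(I)$ distance to a remaining candidate that it does not beat. Return a candidate $\tilde g$ of smallest radius.

If no candidate remains, return zero. The final output may be clipped to $[-1,1]$.

**Lemma 5.** *Suppose some $\varphi\in\mathcal G$ satisfies $\sup_I|\varphi-g|\le\delta$. For every $H\ge1$, the event that Lemma 4 succeeds but*

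$$\int_I|\tilde g-g|>CH|I|\delta$$

*has probability at most $|\mathcal G|\exp(-HN|I|\delta/\sigma)$.*

*Proof.* Work on the event of Lemma 4. We first check that the rough model is accurate enough. Offsets of voters are at least $\delta$, so (5) gives $k\le C\log(1/\delta)$. By (7),

$$k\eta_1\le C\ell^{r-1}\log N+C\nu^{1/2}\log(1/\nu).$$

By (3),

$$\frac{\ell^{r-1}}{\sigma}\le\Big(N^{\kappa(d+2)-(r-1)}\log^{r-1}N\Big)^{1/(2r+d)},$$

which decays as a power of $N$. Also $\nu^{1/2}\log(1/\nu)\le C\nu^{1/3}$. Taking $N_0$ large and the constant in $\nu\le c\sigma^3$ small, we can therefore make $k\eta_1/\sigma$ and $\eta/\sigma$ smaller than any prescribed constant. In particular $\varphi$ survives step 1.

Let $\varphi'$ be another survivor, and consider a voter. The two predicted initial offsets lie in $[\Gamma/\tau,3\Gamma/\tau]$ and differ by $\Gamma$. Their logarithmic ratio therefore lies in $[\tau/3,\tau]$. They are below $\rho$, because $\Gamma\le\rho\tau/4$. Lemma 2(b) and the bi-Lipschitz property of $h$ give

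$$|P-P'|\ge c_1\tau,$$

with a constant $c_1$ that does not depend on $L$. By Lemma 2(a), both predicted offsets stay below $2\rho\le1/4$ before step $k$.

Now compare the true orbit with the orbit predicted by $\varphi$. Their initial offsets differ by at most $\delta$, and the predicted one is at least $L\delta/\tau$. Hence $E_0+\nu/t_0\le4\tau/L$. For large $L$, Lemma 2(a) gives

$$|h(x_k)-P|\le C(\tau/L+k\eta_1)\le c_1\tau/4.$$

So $h(x_k)$ lies on the side of $P$, at distance at least $c_1\tau/4$ from the hyperplane bisecting $P$ and $P'$.

Condition on everything except the sensor noise in the second half. The votes are then independent. Each goes to $\varphi$ with probability at least $\mathbb P\{\mathcal N(0,1)\le c_1c_*/4\}$, a constant greater than $1/2$. By Hoeffding's inequality, with $n$ voters, $\varphi$ fails to beat $\varphi'$ with probability at most $e^{-cn}$.

The window in step 2 lies in $K$ and depends only on the pair of candidates. Each second-half trial is therefore a voter, independently, with probability

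$$\frac1{\tau\,\mathrm{vol}K}\int_I\Gamma\,\mathbf 1_{\{\Gamma\ge L\delta\}}\ \ge\ \frac{\|\varphi-\varphi'\|_{L^1(I)}-L|I|\delta}{\tau\,\mathrm{vol}K}.$$

Average $e^{-cn}$ over this binomial law. If $\|\varphi-\varphi'\|_{L^1(I)}\ge CH|I|\delta$ with $C$ large, the failure probability is at most $\exp(-HN|I|\delta/\sigma)$.

By a union bound, $\varphi$ has radius at most $CH|I|\delta$ outside the stated exceptional event. The radius of $\tilde g$ is no larger. One of these two candidates fails to beat the other, so their distance is at most $CH|I|\delta$. ∎

*Proof of the upper bound in Theorem 1.* Take $I=D$ and

$$\delta=(\sigma/N)^{1/(1+\gamma)}+\nu,$$

with the first term multiplied by $\log N$ if $r=d-2$. Condition (7) holds because $\kappa\gamma<1$. Lemma 3 gives a $\delta$-dense list with $\log|\mathcal G|\le CN\delta/\sigma$.

Moreover $N\delta/\sigma\ge N^{\gamma/(1+\gamma)}$. With $H$ a large constant, Lemmas 4 and 5 give $\int_D|\tilde g-g|\le C\delta$ except with probability $O(N^{-2-\kappa})=O(\delta)$. The loss is bounded, so $\hat B=\{u<\tilde g(z)\}\cap K$ has expected error at most $C\delta$. ∎

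*Proof of the upper bound in Theorem 2.* In the plane, invariance of the graph gives

$$g'(z)=\frac{f^u(z,g(z))}{f^z(z,g(z))}.$$

The denominator vanishes at $z_*$ and has derivative at most $-\mu/2$. So $g$ has $r+1$ bounded derivatives where $|z-z_*|\ge z_0/2$.

Put $\delta=(\sigma\log N/N)^{(r+1)/(r+2)}+\nu$. Divide $D$ into intervals $I$ of a common length that is a small constant multiple of $\delta^{1/(r+1)}$. On each interval, list the polynomials of degree at most $r$ whose rescaled coefficients lie on a grid of mesh $\delta/(2r+2)$ in $[-2,2]$.

If $I$ meets the set $|z-z_*|\ge z_0$, Taylor's theorem puts some listed $\varphi$ within $\delta$ of $g$ on $I$. We have $\log|\mathcal G|\le C\log N$ and $N|I|\delta/\sigma\ge c\log N$. Apply Lemma 5 with a large constant $H$ and take a union bound over these intervals. Except with probability $O(\delta)$, the mean of $|\tilde g-\varphi|$ on each of them is at most $C\delta$. For polynomials of degree at most $r$, the supremum on an interval is at most a constant times this mean. ∎

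*Proof of the upper bound in Theorem 3(a).* Use Lemma 3 with $\delta=N^{-1/(1+\gamma)}$, choosing the candidates to be separatrices, and omit step 1. Let a trial vote if $\Gamma(z)>3\delta$ and $u$ lies in the middle third between the two candidates. It votes for the candidate that predicts its outcome.

A candidate within $\delta$ of $g$ receives every such vote. The counting argument of Lemma 5 then applies with $\sigma$ replaced by $1$. ∎

*Sheared saddles and the limits of any method.*—All the lower bounds involving $N$ come from one explicit family, with $\zeta=0$. Perturbations whose effect on a passing orbit cancels also underlie the vector field lower bounds of [9]. Here the effect survives, and is amplified, only for trials released inside the perturbation.

For a smooth function $b(z)$ of compact support, take

$$w(z,u)=\big(0,\ \nabla b(z)\cdot Sz-\lambda b(z)\big).$$

The separatrix is $u=b(z)$, and the orbits are

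$$z_k=e^{kS}z_0,\qquad u_k=b(z_k)+\Lambda^k\big(u_0-b(z_0)\big).\tag{8}$$

Fix $z^\circ$ with $|z^\circ|=1/2$. Use the coordinates $z=e^{sS}(z^\circ+\theta)$, where $\theta\perp z^\circ$, on a small cube of side $s_0$ in $(s,\theta)$. Let $U$ be its image. Since $|e^Sz|\le e^{-\mu}|z|$, we can choose $s_0$ so that $U\subset\{1/4\le|z|\le1\}$ and each sequence $z_k$ visits $U$ at most once.

Divide the cube into cells $Q$ of width $\ell$ in each of the $d-2$ directions $\theta$, and of length $\ell_1$ in $s$. Here $s_0/\ell$ is a free integer. Take $\ell_1=\ell$ if $r\ge d-2$, and $\ell_1=s_0$ otherwise. Let $\chi_Q$ be a rescaled copy of a fixed smooth bump, supported inside $Q$, with values in $[0,1]$ and maximum $1$. Set

$$b=\alpha\sum_Q\omega_Q\chi_Q,\qquad\omega_Q\in\{0,1\},\qquad\alpha=c\,\ell_1\ell^r.$$

In these coordinates $\nabla b\cdot Sz=\partial_sb$. So all derivatives of $w$ up to order $r$ are at most $C\alpha/(\ell_1\ell^r)$, and $f\in\mathcal F$ when $c$ is small.

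In both cases $|Q|\asymp\alpha^\gamma$, and $\alpha$ can be chosen within a constant factor of any small number. This family also shows that the exponent in Lemma 3 is exact.

Changing one bit $\omega_Q$ changes the basin by a volume of order $\alpha|Q|$, and different bits affect disjoint regions. Let $\mathsf h^2$ be the largest squared Hellinger distance between the laws of one trial under two such neighboring systems. Assouad's lemma [19, Sec. 2.7] gives

$$N\mathsf h^2\le c\quad\Longrightarrow\quad\text{every estimator has worst-case expected error at least }c\alpha.\tag{9}$$

For Gaussian records whose mean sequences are at $\ell^2$ distance $V$, the squared Hellinger distance is at most a constant times $\min\{1,V^2/\sigma^2\}$. We bound it for each release state and then average.

Suppose first that $z_0\notin Q$. By (8), changing $\omega_Q$ leaves the outcome unchanged. It alters at most one reading, by at most $C\alpha$, and only if $z_k\in Q$ for some $k\ge1$. Such a $k$ is bounded, since $|z|\ge1/4$ on $U$. These release states have volume at most $C|Q|$, so they contribute at most

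$$C|Q|\min\{1,\alpha^2/\sigma^2\}.\tag{10}$$

Now suppose that $z_0\in Q$. For $k\ge1$, the two values of $u_k$ are $\Lambda^ku_0$ and $\Lambda^k(u_0-\alpha\chi_Q(z_0))$. If $|u_0|\ge2\alpha$, the outcomes agree and both readings saturate once $\Lambda^k|u_0|\ge2R$. Summing a geometric series gives

$$V^2\le C\alpha^2/u_0^2\qquad(|u_0|\ge2\alpha).\tag{11}$$

If only the readings up to step $T$ are kept, then also $V^2\le C\alpha^2\Lambda^{2T}$ for every $u_0$.

*Proof of the lower bounds in Theorems 1 and 2.* Bound the conditional Hellinger distance by a constant when $|u_0|<2\alpha$. Then (10) and (11) give

$$\mathsf h^2\le C|Q|\Big(\min\Big\{1,\frac{\alpha^2}{\sigma^2}\Big\}+\alpha+\int_{\mathbb R}\min\Big\{1,\frac{\alpha^2}{\sigma^2u^2}\Big\}du\Big)\le\frac{C\alpha^{1+\gamma}}{\sigma}.$$

So (9) applies with $\alpha\asymp(\sigma/N)^{1/(1+\gamma)}$. This step holds for every $0<\sigma\le1$.

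For the term $\nu$, compare the undisturbed field $Ax+(0,c\nu)$ with the field $Ax$ under the constant disturbance $\zeta=(0,c\nu(\Lambda-1)/\lambda)$. For small $c$ both are admissible. They produce identical data, but their separatrices are $c\nu/\lambda$ apart.

In both constructions $z_*=0$, and the error is already incurred over $U$. This gives the lower bound in Theorem 2 as well. ∎

*Proof of the lower bounds in Theorem 3.* For (a), the outcomes differ only if $z_0\in Q$ and $|u_0|\le\alpha$. Hence $\mathsf h^2\le C\alpha^{1+\gamma}$, and (9) applies with $\alpha\asymp N^{-1/(1+\gamma)}$.

For (b), use

$$\int_{\mathbb R}\min\{\Lambda^{2T},u^{-2}\}\,du=4\Lambda^T$$

for the states with $z_0\in Q$ and $|u_0|\ge2\alpha$. For $|u_0|<2\alpha$, use $\min\{1,V^2/\sigma^2\}\le C\alpha\Lambda^T/\sigma$. Together with (10), these give $\mathsf h^2\le C\alpha^{2+\gamma}\Lambda^T/\sigma^2$, and (9) gives the claim.

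For (c), we may reveal $z_0$, and also $u_0$ when $z_0\notin Q$. Then (10) still covers those trials. Let $z_0\in Q$, and let $v$ be uniform on $[-1,1]$. Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1/2,1/2]$ and to $0$ near $\pm1$. Take

$$u_0=v\ \text{ if }\omega_Q=0,\qquad u_0=v+\alpha\chi_Q(z_0)\psi(v)\ \text{ if }\omega_Q=1.$$

The second variable has density $(1+O(\alpha))/2$ on $[-1,1]$. Using it in place of a uniform variable costs $C\alpha^2$ in squared Hellinger distance.

Given $v$, the two outcomes agree. If $|v|\le1/2$, the offsets are equal and only the initial reading differs. If $|v|>1/2$, only boundedly many readings are unsaturated. In either case $V\le C\alpha$. Convexity and the triangle inequality for the Hellinger distance give $\mathsf h^2\le C\alpha^{2+\gamma}/\sigma^2$, and (9) completes the proof. ∎

*Conclusions and future directions.*—The divergence of neighboring trajectories, which makes a separatrix visible as an FTLE ridge, also fixes how accurately it can be located. Consider $\nu=0$, $r\ne d-2$ and the range (3). An error $\delta$ requires, and can be achieved with, a number of trials of order $\sigma\delta^{-1-\gamma}$. One recorded trial is thus worth about $1/\sigma$ trials of which only the outcome is known.

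Theorem 3 gives two rules for designing such an experiment. The release states should be known, since without them the error cannot decay as fast as $N^{-1/2}$ at fixed $\sigma$. The records should last at least $\lambda^{-1}\log(\sigma/\delta)-C$ steps, so no fixed evolution time is optimal.

Several questions remain open. We have not determined the rate for $\sigma$ below the range (3), or removed the logarithmic gaps. Disturbances are treated as small and worst-case, so the result does not give the optimal rate for passive records driven by random forcing, as in the simulation of [1]. The estimator uses the parameters of the class and searches large finite lists, and an efficient version would be valuable. Boundaries formed by unstable periodic orbits or chaotic saddles are not covered.
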